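# A short proof that Chari–Venkatesh modules for $\mathfrak{sl}(1|2)[t]$ are fusion products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brito, Calixto and Macedo proved that every Chari–Venkatesh module for $\mathfrak{sl}(1|2)[t]$ is a fusion product of generalized Kac modules. We give a short, self-contained proof for all partitions, weights and fusion parameters. Modulo lower terms of the PBW filtration, the even lowering current and the two odd ones satisfy the same relations. This reduces the theorem to one elementary lemma about commuting polynomials. The corresponding theorem for $\mathfrak{sl}_2[t]$ is not used, and follows from the same argument.

## 1. Introduction

### The theorem

We work over $\mathbb C$. Let $\mathfrak g=\mathfrak{sl}(1|2)$, where the matrix unit $E_{ij}$ is odd when exactly one of $i,j$ equals $1$. Brackets are superbrackets. Put

$$e=E_{23},\quad f=E_{32},\quad \psi=E_{12},\quad \chi=E_{31},\quad H=E_{22}-E_{33},\quad H'=E_{11}+E_{22}.$$

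As in [BCM], we use the triangular decomposition $\mathfrak g=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n^+$ with

$$\mathfrak n=\langle f,\psi,\chi\rangle,\qquad \mathfrak h=\langle H',H\rangle,\qquad \mathfrak n^+=\langle e,E_{13},E_{21}\rangle .$$

A weight $\lambda$ is written $(\lambda(H'),\lambda(H))$. For $x\in\mathfrak g$, put $x_a=x\otimes t^a\in\mathfrak g[t]$ and $x(u)=\sum_{a\ge0}x_au^a$. We write $[u^s]$ for the coefficient of $u^s$.

For $\kappa\in\mathbb C$ and an integer $m\ge1$, the *generalized Kac module* $K(\kappa,m)$ is the $\mathfrak g$-module generated by an even vector of weight $(\kappa,m)$, subject to the relations that $\mathfrak n^+$ and $f^{m+1}$ kill it.

Let $\xi=(\xi_1\ge\dots\ge\xi_n>0)$ be a partition of $|\xi|$. The *Chari–Venkatesh module* $V(\kappa,\xi)$ is the $\mathfrak g[t]$-module generated by an even vector $v$ with the defining relations

$$\mathfrak n^+[t]\,v=0,\qquad t\mathfrak h[t]\,v=0,\qquad v\text{ has weight }(\kappa,|\xi|), \tag{1}$$

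$$f_0^{|\xi|+1}v=0,\qquad e_1^sf_0^{r+s}v=0. \tag{2}$$

The last relation is imposed for all $r,s\ge1$ such that $r+s>jr+\xi_{j+1}+\dots+\xi_n$ for some $1\le j\le n$. This is [BCM, Definition 4.1], with the parts numbered from $1$.

Fix distinct $z_1,\dots,z_n\in\mathbb C$ and arbitrary $\kappa_1,\dots,\kappa_n\in\mathbb C$. Let $x_a$ act on the super tensor product $T=\bigotimes_jK(\kappa_j,\xi_j)$ by $\sum_jz_j^ax^{[j]}$, where $x^{[j]}$ denotes the action of $x$ on the $j$th factor. By Lagrange interpolation, each $x^{[j]}$ is the action of an element of $\mathfrak g[t]$. Hence $T$ is generated by the tensor product $w$ of the generators.

Let $T_{\le s}$ be the subspace obtained by applying to $w$ the elements of $U(\mathfrak g[t])$ of $t$-degree at most $s$, with $T_{\le-1}=0$. The *fusion product* [FL] is the graded $\mathfrak g[t]$-module

$$K(\kappa_1,\xi_1)^{z_1}*\dots*K(\kappa_n,\xi_n)^{z_n}=\bigoplus_{s\ge0}T_{\le s}/T_{\le s-1}.$$

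**Theorem** ([BCM, Theorem 4.12]). *For every partition $\xi$, all distinct $z_1,\dots,z_n$, and all $\kappa_1,\dots,\kappa_n$ with sum $\kappa$, there is an isomorphism of graded $\mathfrak g[t]$-modules*

$$V(\kappa,\xi)\cong K(\kappa_1,\xi_1)^{z_1}*\dots*K(\kappa_n,\xi_n)^{z_n}.$$

*Both sides have dimension $4^n\xi_1\cdots\xi_n$. In particular, the fusion product depends only on $\xi$ and $\kappa$.*

No typicality is assumed, so the factors may be reducible.

### Earlier proofs

The analogous theorem for $\mathfrak{sl}_2[t]$ is due to B. Feigin and E. Feigin [FF] and, in the form above, to Chari and Venkatesh [CV]. I know of two proofs for $\mathfrak{sl}(1|2)[t]$. The main difficulty is the upper bound on $\dim V(\kappa,\xi)$.

- Brito, Calixto and Macedo [BCM] order the monomials in the odd generators and use this order to filter the module by $\mathfrak{gl}_2[t]$-submodules. They show inductively that each layer is a quotient of a Chari–Venkatesh $\mathfrak{sl}_2[t]$-module for a modified partition. They then apply the theorem of [CV] to each layer, and sum the dimensions by a separate combinatorial induction.
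- Rani and Setia [RS] deduce the theorem from short exact sequences of Chari–Venkatesh modules for $\mathfrak{sl}(1|2)[t]$, which they construct for this purpose. This carries the strategy of [CV] over to the superalgebra.

### What is new

The new step is the reduction in §4.2, which treats $f,\psi,\chi$ alike. Both earlier approaches relate subquotients of $V(\kappa,\xi)$ to modules attached to other partitions. Here that work disappears, and the only induction involving other partitions takes place in a polynomial ring. We need no order on monomials, no exact sequences of $\mathfrak g[t]$-modules, and no theorem about local Weyl modules or fusion products, even for $\mathfrak{sl}_2$. The outside inputs are the PBW theorem, Maschke's theorem and the finite-dimensional representation theory of $\mathfrak{sl}_2$.

The technique of the polynomial lemma is classical. For $r=|\xi|$, the ring $R_r$ below is the ring of De Concini–Procesi [DP], Tanisaki [T] and Garsia–Procesi [GP]. Its presentation by complete symmetric polynomials appears, for example, in [BO]. I adapt Tanisaki's filtration by powers of one variable and Garsia and Procesi's comparison with a finite set of points. Kedem [Ke] used that ring to compute characters of fusion products of symmetric powers for $\mathfrak{sl}_n$. Writing the relations with generating series follows [FF]. Everything needed from this circle of ideas is proved below.

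## 2. A lemma on polynomials

For $k\ge0$, put

$$N(k)=N_\xi(k)=\sum_{j=1}^n\min(k,\xi_j),\qquad\text{so that}\qquad N(k+1)-N(k)=\#\{j:\xi_j>k\}.$$

Let $P_r=\mathbb C[t_1,\dots,t_r]$. For $S\subseteq\{1,\dots,r\}$, define the complete symmetric polynomials $h_s(S)$ by

$$\sum_{s\ge0}h_s(S)u^s=\prod_{i\in S}(1-t_iu)^{-1}.$$

Call a pair $(S,s)$ *excessive* if $|S|+s>N(|S|)$. Let $I_r\subseteq P_r$ be the ideal generated by the $h_s(S)$ with $(S,s)$ excessive, and put $R_r=R_r(\xi)=P_r/I_r$.

Let $Z_r=Z_r(\xi)\subseteq\{z_1,\dots,z_n\}^r$ be the set of tuples in which each $z_j$ occurs at most $\xi_j$ times. The symmetric group $\mathfrak S_r$ acts on $R_r$ and on the space $\mathbb C[Z_r]$ of functions on $Z_r$.

**Lemma 1.**

(a) *The ideal $I_r$ is spanned by the products $p\,h_s(S)$, where $(S,s)$ is excessive and $p$ is a monomial in the variables $t_i$ with $i\notin S$.*

(b) *If $(S,s)$ is excessive, then $h_s(S)$ agrees on $Z_r$ with a polynomial of degree less than $s$ (the zero polynomial if $s=0$).*

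(c) *$R_r\cong\mathbb C[Z_r]$ as $\mathfrak S_r$-modules.*

*Proof.* (a) It suffices to show that the span of these products is closed under multiplication by each $t_i$. This is clear for $i\notin S$. For $i\in S$ we have

$$t_ih_s(S)=h_{s+1}(S)-h_{s+1}(S\setminus\{i\}),$$

and both pairs on the right are excessive because $N$ is nondecreasing.

(b) Put $k=|S|$ and

$$D(u)=\prod_j(1-z_ju)^{\min(k,\xi_j)}=1+c_1u+c_2u^2+\cdots .$$

At a point of $Z_r$, at most $\min(k,\xi_j)$ of the coordinates indexed by $S$ equal $z_j$. So at that point $D(u)\prod_{i\in S}(1-t_iu)^{-1}$ is a polynomial in $u$ of degree at most $N(k)-k<s$. Taking the coefficient of $u^s$ gives

$$h_s(S)=-c_1h_{s-1}(S)-\dots-c_sh_0(S)\quad\text{on }Z_r.$$

(c) We first prove $\dim R_r(\xi)\le|Z_r(\xi)|$ for all $\xi$, by induction on $r$. For $r=0$ both sides equal $1$.

Let $r\ge1$, and let $\xi^j$ be obtained from $\xi$ by lowering $\xi_j$ by one. Reordering its parts or discarding a zero part changes neither $N_{\xi^j}$ nor $|Z_{r-1}(\xi^j)|$, so the induction hypothesis applies to it. Sorting tuples by their last entry gives

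$$|Z_r(\xi)|=\sum_{j=1}^n|Z_{r-1}(\xi^j)|.$$

Write $R=R_r(\xi)$ and $y=t_r$. Since $N(1)=n$, we have $y^n=h_n(\{r\})=0$ in $R$. Thus $R$ has a filtration with quotients $y^{j-1}R/y^jR$ for $1\le j\le n$. The $j$th quotient is generated over $P_{r-1}$ by $y^{j-1}$. It suffices to show that it is a quotient of $R_{r-1}(\xi^j)$, that is,

$$y^{j-1}h_s(S)\in y^jR\quad\text{if }S\subseteq\{1,\dots,r-1\}\text{ and }(S,s)\text{ is excessive for }\xi^j.$$

This is clear if $(S,s)$ is also excessive for $\xi$. Otherwise, with $k=|S|$, we have $N_{\xi^j}(k)<k+s\le N(k)$. This forces $\xi_j\le k$ and $k+s=N(k)$. At most $j-1$ parts of $\xi$ then exceed $k$, so $N(k+1)\le k+s+j-1$. Hence $(S\cup\{r\},\,s+j-1)$ is excessive for $\xi$, and in $R$ we have

$$0=h_{s+j-1}(S\cup\{r\})=\sum_{m=0}^{s+j-1}y^{\,s+j-1-m}\,h_m(S).$$

The terms with $m>s$ vanish because $(S,m)$ is excessive. The terms with $m<s$ lie in $y^jR$. So the remaining term $y^{j-1}h_s(S)$ lies in $y^jR$ too, and the inequality follows.

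By Maschke's theorem, $I_r$ has a graded $\mathfrak S_r$-stable complement $C\cong R_r$ in $P_r$. By (b), each homogeneous element of $I_r$ agrees on $Z_r$ with a polynomial of lower degree. By induction on degree, every polynomial therefore agrees on $Z_r$ with an element of $C$. Every function on the finite set $Z_r$ is polynomial, so the equivariant restriction map $C\to\mathbb C[Z_r]$ is surjective. By the inequality just proved, it is bijective. $\square$

## 3. Two standard computations

The first is a special case of Garland's identity [G].

**Lemma 2.** *Let $v$ be a vector satisfying (1) in a $\mathfrak g[t]$-module. Then the relations (2) are equivalent to*

$$[u^s]\,f(u)^rv=0\qquad\text{for all }r\ge1,\ s\ge0\text{ with }r+s>N(r). \tag{3}$$

*Proof.* Both $e_1$ and $[e_1,f(u)]=\sum_aH_{a+1}u^a$ kill $v$. Moreover,

$$[[e_1,f(u)],f(u)]=-2\sum_{a,b}f_{a+b+1}u^{a+b}=-2f'(u),$$

which commutes with $f(u)$. Hence

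$$e_1f(u)^{r+1}v=-2\tbinom{r+1}{2}f'(u)f(u)^{r-1}v=-(r+1)\frac{d}{du}f(u)^rv.$$

Iterating and setting $u=0$, we find that $e_1^sf_0^{r+s}v$ equals $[u^s]f(u)^rv$ times a nonzero scalar.

Now $N(r)=\min_{0\le j\le n}(jr+\xi_{j+1}+\dots+\xi_n)$. So (3) says that $e_1^sf_0^{r+s}v=0$ whenever $r+s$ exceeds one of these $n+1$ numbers. The conditions with $j=0$ together amount to $f_0^{|\xi|+1}v=0$. Those with $j\ge1$ force $s\ge1$ and are the other relations in (2). $\square$

The second uses Kac's induced modules [Ka] and an odd reflection, as in [BCM, §2].

**Lemma 3.** *We have $\dim K(\kappa,m)\ge4m$ for all $\kappa\in\mathbb C$ and $m\ge1$.*

*Proof.* Make the following choices.

| | $\nu$ | $\mathfrak a$ | $x$ | weight of $x$ |
|---|---|---|---|---|
| $\kappa\ne0$ | $(\kappa,m-1)$ | $\langle E_{12},E_{13}\rangle$ | $E_{21}$ | $(0,1)$ |
| $\kappa=0$ | $(-1,m-1)$ | $\langle E_{21},E_{31}\rangle$ | $E_{13}$ | $(1,1)$ |

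Take the $m$-dimensional simple module for $\mathfrak g_{\bar0}\cong\mathfrak{gl}_2$ with highest vector $\ell$ of weight $\nu$, placed in odd parity. Let $\mathfrak a$ act by zero, and induce from $\mathfrak g_{\bar0}\oplus\mathfrak a$ to $\mathfrak g$. By PBW, the induced module $M$ has dimension $4m$.

The even vector $x\ell$ has weight $(\kappa,m)$. It is killed by $\mathfrak n^+$, because $x^2=0$, $[e,x]=0$ and $[E_{13},E_{21}]=e$. By $\mathfrak{sl}_2$ theory, it is also killed by $f^{m+1}$. Finally, it generates $M$: in the first case $\psi x\ell=H'\ell=\kappa\ell$, and in the second $\chi x\ell=(H'-H)\ell=-m\ell$. So $M$ is a quotient of $K(\kappa,m)$. $\square$

## 4. Proof of the theorem

Write $V=V(\kappa,\xi)$, and let $F$ be the fusion product. By Lemma 3, $\dim F=\dim T\ge\prod_j4\xi_j$. It therefore suffices to construct a graded surjection $V\to F$ and to show that $\dim V\le\prod_j4\xi_j$.

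### 4.1. The surjection

The module $F$ is generated by the class $\bar w$ of $w$ in degree $0$. The vector $w$ has weight $(\kappa,|\xi|)$ and is killed by $\mathfrak n^+[t]$. Elements of $t\mathfrak h[t]$ act on $w$ by scalars, so they kill $\bar w$. Thus $\bar w$ satisfies (1).

Define a linear map $\Phi\colon P_r\to T$ by $t_1^{a_1}\cdots t_r^{a_r}\mapsto f_{a_1}\cdots f_{a_r}w$. It sends polynomials of degree less than $s$ into $T_{\le s-1}$, and

$$\Phi(p)=\sum_{j_1,\dots,j_r}p(z_{j_1},\dots,z_{j_r})\,f^{[j_1]}\cdots f^{[j_r]}w .$$

The operators $f^{[j]}$ commute, and $(f^{[j]})^{\xi_j+1}w=0$. So $\Phi(p)$ depends only on the restriction of $p$ to $Z_r$. If $r+s>N(r)$, Lemma 1(b) gives

$$[u^s]f(u)^rw=\Phi\bigl(h_s(\{1,\dots,r\})\bigr)\in T_{\le s-1}.$$

Hence $\bar w$ satisfies (3). By Lemma 2, $v\mapsto\bar w$ defines a graded surjection $V\to F$.

### 4.2. The upper bound

By PBW and (1), $V=U(\mathfrak n[t])v$. Let $V_r$ be the span of the vectors obtained by applying at most $r$ elements of $\mathfrak n[t]$ to $v$, with $V_{-1}=0$. Modulo $V_{r-1}$, the factors in a product of length $r$ supercommute.

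The key observation is that (3) extends to all of $\mathfrak n$. For $k\ge1$ and any $x^1,\dots,x^k\in\mathfrak n$,

$$[u^s]\,x^1(u)\cdots x^k(u)\,v\in V_{k-1}\qquad\text{whenever }k+s>N(k). \tag{4}$$

By multilinearity and supercommutativity, it is enough to check this for the four products $f^k$, $f^{k-1}\psi$, $f^{k-1}\chi$ and, if $k\ge2$, $f^{k-2}\chi\psi$. The first case is (3). For the others, note that $f$ commutes with $\psi$ and $\chi$, and that

$$[E_{13},f]=\psi,\qquad [E_{21},f]=-\chi,\qquad [E_{21},\psi]=H'.$$

Together with (1), this gives

$$\begin{aligned}
E_{13}\,f(u)^kv&=k\,f(u)^{k-1}\psi(u)v,\\
E_{21}\,f(u)^kv&=-k\,f(u)^{k-1}\chi(u)v,\\
E_{21}\,f(u)^{k-1}\psi(u)v&=-(k-1)f(u)^{k-2}\chi(u)\psi(u)v+\kappa f(u)^{k-1}v .
\end{aligned}$$

Take the coefficient of $u^s$. The first two left sides vanish by (3), and the third then vanishes by the first line. The term containing $\kappa$ lies in $V_{k-1}$. This proves (4).

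Now consider the linear surjection

$$\mu\colon\mathfrak n^{\otimes r}\otimes P_r\to V_r/V_{r-1},\qquad x^1\otimes\dots\otimes x^r\otimes t_1^{a_1}\cdots t_r^{a_r}\mapsto x^1_{a_1}\cdots x^r_{a_r}v .$$

It is invariant under the diagonal action of $\mathfrak S_r$, where $\mathfrak S_r$ permutes the factors of $\mathfrak n^{\otimes r}$ with the usual signs for odd elements.

We claim that $\mu$ kills $\mathfrak n^{\otimes r}\otimes I_r$. By Lemma 1(a) and invariance, it suffices to consider the polynomials $t_1^{a_1}\cdots t_{r-k}^{a_{r-k}}h_s(S)$, where $S=\{r-k+1,\dots,r\}$, $k\ge1$ and $k+s>N(k)$. (Excessive pairs with $S=\emptyset$ give the zero polynomial.) The corresponding value of $\mu$ is the class of

$$x^1_{a_1}\cdots x^{r-k}_{a_{r-k}}\cdot[u^s]\,x^{r-k+1}(u)\cdots x^r(u)\,v,$$

which lies in $V_{r-1}$ by (4). This proves the claim.

So $V_r/V_{r-1}$ is a quotient of the space of coinvariants $(\mathfrak n^{\otimes r}\otimes R_r)_{\mathfrak S_r}$. By Lemma 1(c),

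$$(\mathfrak n^{\otimes r}\otimes R_r)_{\mathfrak S_r}\cong(\mathfrak n^{\otimes r}\otimes\mathbb C[Z_r])_{\mathfrak S_r}\cong\bigoplus_{\substack{m_1+\dots+m_n=r\\0\le m_j\le\xi_j}}\ \bigotimes_{j=1}^n\operatorname{Sym}^{m_j}\mathfrak n .$$

Here $\operatorname{Sym}^m\mathfrak n=(\mathfrak n^{\otimes m})_{\mathfrak S_m}$ is the supersymmetric power. The second isomorphism holds because an orbit in $Z_r$ is determined by the multiplicities $m_j$ of the $z_j$, and it contributes the coinvariants of $\mathfrak n^{\otimes r}$ under its stabilizer $\mathfrak S_{m_1}\times\dots\times\mathfrak S_{m_n}$.

Since $\operatorname{Sym}\mathfrak n=\mathbb C[f]\otimes\Lambda(\psi,\chi)$, the dimensions of $\operatorname{Sym}^m\mathfrak n$ for $m=0,1,2,3,\dots$ are $1,3,4,4,\dots$. Summing over $r$, we obtain

$$\dim V\le\prod_{j=1}^n\ \sum_{m=0}^{\xi_j}\dim\operatorname{Sym}^m\mathfrak n=\prod_{j=1}^n4\xi_j .$$

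This completes the proof of the theorem. $\blacksquare$

## 5. Two remarks

**The PBW-graded module.** The upper bound in §4.2 is attained. Hence $\mu$ induces isomorphisms

$$V_r/V_{r-1}\cong(\mathfrak n^{\otimes r}\otimes R_r)_{\mathfrak S_r}$$

preserving the $t$-degree. By Lemma 1(a), this says that $\bigoplus_rV_r/V_{r-1}$ is the quotient of $\operatorname{Sym}(\mathfrak n[t])$ by the ideal generated by the coefficients $[u^s]\,x^1(u)\cdots x^k(u)$ with $x^i\in\mathfrak n$ and $k+s>N(k)$. These relations do not involve $\kappa$, which is why atypical weights need no separate treatment in the upper bound.

**The case of $\mathfrak{sl}_2$.** Replace $\mathfrak g$ by $\mathfrak{sl}_2$, $\mathfrak n$ by $\mathbb Cf$, and $K(\kappa_j,\xi_j)$ by the simple module of dimension $\xi_j+1$. Lemma 3 is then unnecessary, and (4) follows at once from (3). The rest of the argument is unchanged and gives the bound $\prod_j(\xi_j+1)$. This reproves the presentation of $\mathfrak{sl}_2$ fusion products [FF, CV] that the proof in [BCM] takes as an input.
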